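\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\begin{center}
{\large\bf On a global equivalence between the negative AKNS flow and\\[1mm]
the periodic two-component Camassa--Holm and Dym type equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The algebraic link between the first negative AKNS flow and the two-component Camassa--Holm and Dym type equations is shown to be a homeomorphism of periodic phase spaces, with an explicit image and inverse. It covers all data $(u,\rho)\in H^s\times H^{s-1}$ with $s>3/2$ and $\rho>0$. The deformation parameter becomes a Floquet exponent.

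For the shallow water sign of the coupling, this equivalence controls the long time behavior, with no smallness or finite-gap assumption. For every $s>3/2$, the Sobolev norms and $1/\rho$ are bounded uniformly in time. For every $s\ge2$, all solutions are almost periodic in time, and the level sets of the negative order Hamiltonians are compact tori.
\end{abstract}

\section{\sf Introduction}

The system
\begin{equation}\label{sys}
m_t+2mu_x+um_x+\eps\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad
m=\mu^2u-u_{xx}+\tfrac12\kappa,
\end{equation}
with $\eps=\pm1$, is the two-component Camassa--Holm equation when $\mu>0$ \cite{OR,LZ,CLZ,Falqui} and the two-component Dym type equation when $\mu=0$. Chen, Liu and Zhang \cite{CLZ} related the first of these to the first negative AKNS flow. Aratyn, Gomes and Zimerman \cite{AGZ} obtained the relation for every $\mu$ from an sl$(2)$ gauge transformation, and showed that $\mu$ labels different negative extensions of the AKNS hierarchy. They took $\eps=-1$. The other real form, $\eps=1$, is reached by $\rho\to i\rho$ and describes shallow water \cite{CI}.

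Kang, Liu, Olver and Qu \cite{KLOQ} later extended the correspondence of \cite{CLZ} to all flows and Hamiltonians. These results are identities between differential equations. They do not say which AKNS potentials come from regular solutions of \eqref{sys}, or how those solutions behave for large times. For $\eps=1$, a positive density is known to prevent wave breaking \cite{CI,GHR}, by estimates that allow growth in time. Isospectral tori were described for finite-gap solutions in \cite{EGHKT}, and the case $\mu=\kappa=0$ is explicitly solvable \cite{Wunsch,Lenells}. For the scalar Camassa--Holm equation with $m>0$, the general periodic problem was integrated by Constantin and McKean \cite{CM}. We know of no such result for \eqref{sys}.

We work on the circle $\R/\ell\Z$, with $\mu\ge0$, in the phase space
\[
\cP^s=\{(m,\rho)\in H^{s-2}\times H^{s-1}:\ \rho>0\},\qquad s>3/2,
\]
and obtain three results. First, for both signs of $\eps$, we show that the transformation of \cite{AGZ}, with a shifted spectral parameter, is a homeomorphism onto an explicit set of periodic AKNS data (Theorem~\ref{t1}). For $\eps=1$ the only condition is that the pole of the negative flow lies in the central spectral gap, at a point where the Floquet multipliers are $e^{\pm\mu\ell/2}$. Second, for $\eps=1$, every orbit is relatively compact in $\cP^s$ (Theorem~\ref{t2}), and is almost periodic if $s\ge2$ (Theorem~\ref{t3}). Third, for $\eps=1$ and $s\ge2$, the common level sets of the negative order Hamiltonians are tori (Theorem~\ref{t4}).

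In section \ref{s:akns}, we define the negative flow for periodic potentials and state the results on the Dirac operator that we use, chiefly the normal form of Gr\'ebert and Kappeler \cite{GK}. In section \ref{s:spec}, we write \eqref{sys} and its spectral problem in the mass variable. Section \ref{s:gauge} contains the gauge transformation and its inverse. Section \ref{s:time} treats large times. There we need two things that the normal form does not supply: compactness for potentials below $L^2$, and control for all time of the shift between $x$ and the mass variable. In section \ref{s:biham}, we turn to the bihamiltonian structure.

\section{\sf Extended AKNS model on a circle}\label{s:akns}

Let
\[
E=\begin{bmatrix}0&1\\-\eps&0\end{bmatrix},\quad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
K=\sigma_3E=\begin{bmatrix}0&1\\ \eps&0\end{bmatrix},\quad
e_2=\begin{bmatrix}0\\1\end{bmatrix}.
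\]
Both $\sigma_3$ and $K$ anticommute with $E$. We write the AKNS spectral problem as
\begin{equation}\label{akns}
\Psi_y=(zE+Q)\Psi,\qquad Q=q_1\sigma_3+q_2K,
\end{equation}
with real $q_1,q_2\in H^r(\R/L\Z)$. Throughout, $r=s-2>-1/2$. For $\eps=-1$, a constant conjugation gives the Lax operator of \cite{AGZ}. For $\eps=1$, the functions $f_{1,2}=\Psi_1\pm i\Psi_2$ satisfy the self-adjoint Zakharov--Shabat system
\begin{equation}\label{zs}
f_{1,y}=-izf_1+qf_2,\qquad f_{2,y}=izf_2+\bar qf_1,\qquad q=q_1+iq_2 .
\end{equation}

Negative $r$ is allowed because $H^{r+1}$ is an algebra of continuous functions and $H^r$ is a module over it. To solve $\Psi_y=B\Psi$ on a bounded interval with $B\in H^r$, write $B=B_1+B_2$ with $B_1$ smooth and $B_2$ small. The equation $G=I+\int_0^yB_2G$ is solved by contraction in $H^{r+1}$. Then $G^{-1}\Psi$ obeys an ordinary differential equation with coefficient $G^{-1}B_1G\in H^{r+1}$. So the fundamental matrix lies in $H^{r+1}_{\rm loc}$ and depends smoothly on $B$. By density, the differential identities below need only be checked for smooth fields.

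Let $\cM(y,z)$ be the monodromy matrix of \eqref{akns} from $y$ to $y+L$, and let $\Delta(z)=\tr\cM$. Then
\[
\cM_y=[zE+Q,\cM],\qquad \delta\Delta=\int_0^L\tr(\cM\,\delta Q)\,dy .
\]
A dot will denote the time derivative at fixed $y$. A first negative flow with pole $z_0$ is the compatibility condition of \eqref{akns} with $\dot\Psi=(z-z_0)^{-1}\cD\Psi$, namely $\cD_y=[z_0E+Q,\cD]$ and $\dot Q=-[E,\cD]$. Put
\[
N=\frac{2}{\mu}\sinh\frac{\mu\ell}{2}\qquad(N=\ell\ \text{ for }\mu=0),
\]
and take for $\cD$ the traceless part of $-\cM(y,z_0)/2N$. This gives
\begin{equation}\label{flow}
\dot Q=\frac1{2N}\,[E,\cM(\cdot,z_0)] .
\end{equation}
The right side is a smooth vector field on $H^r$, and its flow preserves $\Delta(z)$ for every $z$. For $\eps=1$, the formula for $\delta\Delta$ puts \eqref{flow} in the Hamiltonian form
\begin{equation}\label{ham}
i\dot q=\frac1N\,\frac{\delta\Delta(z_0)}{\delta\bar q}.
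\end{equation}

For the rest of this section let $\eps=1$. For real $z$, every nonzero real solution has a polar form $\Psi=\eta\,e^{\theta E}e_2=\eta\,(\sin\theta,\cos\theta)^T$ with $\eta>0$. The \emph{central gap} $\Gamma_0$ is the set of real $z$ for which some solution has an $L$-periodic angle $\theta$. For $Q\in L^2$, let $\Iso(Q)$ be the set of $L^2$ potentials with the same function $\Delta$. We use two known results.

\medskip\noindent
{\bf (A) Floquet theory} \cite{LS,GK}. Let $Q\in L^2$. The zeros of $\Delta^2-4$ are the endpoints of disjoint real intervals $\Gamma_j$, $j\in\Z$, among which $\Gamma_0$ is the set just defined. The endpoints differ from $\pi j/L$ by square summable sequences. A gap is either open, with simple zeros at its ends, or a single point. One has $\cM=\pm I$ exactly at the gaps of the second kind. The entry $\cM_{12}(0,z)$ has one simple zero in each $\Gamma_j$, continuous in $Q$, and no other zeros. Both $\Delta^2-4$ and $\cM_{12}$ are constant multiples of the symmetric products over their zeros.

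\medskip\noindent
{\bf (B) Birkhoff coordinates} \cite{GK,KST}. There is a real analytic diffeomorphism $\Phi:q\mapsto(\zeta_j)_{j\in\Z}$ from $L^2$ onto the square summable sequences. It carries $i\dot q=\delta F/\delta\bar q$ to $i\dot\zeta_j=\partial F/\partial\bar\zeta_j$, and each set $\Iso(Q)$ onto a torus $\{|\zeta_j|={\rm const}\}$. Moreover $\int|q|^2dy=\sum|\zeta_j|^2$, and $\zeta_j\ne0$ exactly when $\Gamma_j$ is open. For real $r\ge1$, $\Phi$ restricts to a diffeomorphism of $H^r$ onto the space of sequences with $\sum(1+|j|)^{2r}|\zeta_j|^2<\infty$.

\medskip
By (B), a Hamiltonian that is constant on isospectral sets depends only on the $|\zeta_j|^2$. Hence for $r\ge0$ equation \eqref{ham} is solved by
\begin{equation}\label{rot}
\zeta_j(t)=e^{-i\omega_jt}\zeta_j(0),\qquad
\omega_j=\frac1N\,\frac{\partial\Delta(z_0)}{\partial|\zeta_j|^2}.
\end{equation}
We will also need that
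\begin{equation}\label{isocpt}
\Iso(Q)\ \text{ is a compact subset of }H^r\ \text{ whenever }Q\in H^r,\ r\ge0 .
\end{equation}
In particular, the $L^2$ and $H^r$ topologies agree on it. For $r=0$ and $r\ge1$ this follows directly from (B).

For $0<r<1$ we use the translations $T_a$. On $H^1$ they are generated by the momentum, which is a spectral invariant, so they rotate each $\zeta_j$. Since $T_L$ is the identity, the frequency lies in $(2\pi/L)\Z$, and so it is constant on the connected set $\{\zeta_j\ne0\}$. By density, $\Phi T_a=R_a\Phi$ on $L^2$, with $R_a$ a fixed diagonal unitary operator. Now $\|R_a\zeta-\zeta\|$ is constant on each torus, and $\Phi$ is bi-Lipschitz on the $L^2$-compact set $\Iso(Q)$. Therefore
\[
\|T_aQ'-Q'\|_{L^2}\le C\|T_aQ-Q\|_{L^2}\qquad\text{for all }Q'\in\Iso(Q),\ a\in\R .
\]
The squared $H^r$ seminorm is equivalent to $\int_0^L\|T_aQ-Q\|_{L^2}^2\,a^{-1-2r}da$. By dominated convergence, $L^2$ convergence in $\Iso(Q)$ implies $H^r$ convergence. This proves \eqref{isocpt}.

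\section{\sf Two-component spectral problems in the mass variable}\label{s:spec}

Let $\eps=\pm1$. For $\mu>0$ we remove $\kappa$ by a Galilean transformation, as in \cite{AGZ}. For $\mu=0$, the constant $\kappa/2$ is the conserved mean of $m$. In that case $u$ is determined up to a function of time, which amounts to a time dependent translation of $x$. We fix it by $\int\rho u\,dx=0$. A solution means a continuous curve in $\cP^s$ that satisfies \eqref{sys} in the sense of distributions.

The reciprocal transformation $dy=\rho\,dx-\rho u\,dt$ of \cite{CLZ} has the inverse $x=X(y,t)$, where
\[
X_y=1/\rho,\qquad \dot X=u,\qquad X(0,0)=0 .
\]
The period in $y$ is the mass $L=\int\rho\,dx$. With $P=m/\rho^2$ and $v=u_x$, the system \eqref{sys} becomes
\begin{gather}
\dot P=-\eps\rho_y,\qquad \dot\rho=-\rho v,\label{ode}\\
u_y=v/\rho,\qquad v_y=(\mu^2u+\kappa/2)/\rho-P\rho .\label{ell}
\end{gather}
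This is valid for all $s>3/2$. Indeed, $X$ is $C^1$, and the first equation of \eqref{sys} says that a primitive $W$ of $m$, which is a continuous function, obeys the transport equation
\[
W_t+uW_x=-\tfrac12(\mu^2u^2+\kappa u-v^2+\eps\rho^2).
\]
The left side is $\dot W$, and $W_y=P\rho$. Differentiation in $y$ gives the equation for $P$.

Composition with $H^s$ diffeomorphisms, and their inversion, are continuous \cite{IKT}. So, placing $y=0$ at $x=0$, we may identify the states of mass $L$ in $\cP^s$ with the pairs
\[
(P,\rho)\in H^r\times H^{r+1},\qquad \rho>0,\qquad \int_0^Ldy/\rho=\ell .
\]
Equations \eqref{ell} determine $v\in H^{r+1}$ as a smooth function of $(P,\rho)$. For $\mu>0$ one inverts the positive operator $-\partial_y\rho\,\partial_y+\mu^2/\rho$. For $\mu=0$ one integrates, and the periodicity of $v$ and $u$ fixes $\kappa$ and the constant of integration. Thus \eqref{ode} is an ordinary differential equation with a smooth vector field in a Hilbert space. It has unique local solutions, and a solution that stays in a compact subset of $\{\rho>0\}$ is global.

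The spectral problem of \eqref{sys} is
\begin{equation}\label{schr}
\psi_{xx}=V\psi,\qquad V=\tfrac14\mu^2-\lambda m-\eps\lambda^2\rho^2 .
\end{equation}
Following \cite{AGZ}, put $\varphi=\sqrt\rho\,\psi$ and $g=(\mu+\rho_y)/2\rho$. Then $Y=(\varphi,(\varphi_y-g\varphi)/\lambda)^T$ satisfies $Y_y=AY$, and the Lax pair is completed by $\dot Y=DY$, where
\begin{equation}\label{AD}
A=\lambda E+\begin{bmatrix}g&0\\-P&-g\end{bmatrix},\qquad
D=-\frac\rho2E+\frac{D_0}\lambda,\qquad
D_0=\frac14\begin{bmatrix}-\mu&0\\2\alpha&\mu\end{bmatrix},
\end{equation}
and $\alpha=(\mu^2u-\mu v+\kappa/2)/\rho$. The zero-curvature equation $\dot A-D_y+[A,D]=0$ consists of
\[
\rho_y=2g\rho-\mu,\qquad \dot P=-\eps\rho_y,\qquad 2\dot g=P\rho-\alpha,\qquad \alpha_y=\mu P-2g\alpha .
\]
These follow from the definition of $g$ and from \eqref{ode}--\eqref{ell}. Note also that $\int_0^Lg\,dy=\mu\ell/2$.

Let $M(y,\lambda)$ be the monodromy matrix of $A$. At $\lambda=0$ it is given by the residue of $D$:
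\begin{equation}\label{M0}
M(y,0)=\cosh(\mu\ell/2)\,I-2ND_0(y).
\end{equation}
To see this, note that both sides are lower triangular with diagonal $e^{\pm\mu\ell/2}$, and both are periodic solutions of $Z_y=[A|_{\lambda=0},Z]$. The difference $d$ of their lower left entries satisfies $d_y=-2gd$. For $\mu>0$, periodicity forces $d=0$. For $\mu=0$, direct integration gives
\[
M_{21}=-\frac1\rho\int_0^LP\rho\,dy=-\frac{\kappa\ell}{2\rho}=-N\alpha,
\]
as required.

\section{\sf The gauge transformation and its inverse. Global connection to the AKNS model}\label{s:gauge}

In the basis $E,\sigma_3,K$ we have $A=(\lambda+\eps P/2)E+g\sigma_3-\eps PK/2$. The gauge of \cite{AGZ} removes the term $\eps PE/2$, and in general destroys periodicity. We remove only its oscillating part. Define
\begin{equation}\label{theta}
z_0=\frac{\eps}{2L}\int_0^LP\,dy,\qquad \theta_y=z_0-\frac{\eps P}2,\qquad \dot\theta=\frac\rho2,\qquad U=e^{\theta E}.
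\end{equation}
By \eqref{ode}, $z_0$ is conserved and the two equations for $\theta$ are compatible. The function $\theta$ is $L$-periodic, and $\theta_0=\theta|_{y=0}$ is free at $t=0$. Then $\Psi=UY$ solves \eqref{akns} with
\begin{equation}\label{Q}
z=\lambda+z_0,\qquad Q=U\left(g\sigma_3-\tfrac12\eps PK\right)U^{-1},
\end{equation}
and $\dot\Psi=\lambda^{-1}UD_0U^{-1}\Psi$. Since $\cM=UMU^{-1}$, equation \eqref{M0} shows that $Q$ evolves by \eqref{flow}.

We now find the image of this map. Call a triple $(Q,z_0,\theta_0)$ \emph{admissible} if the solution of \eqref{akns} at $z=z_0$ with initial value $e^{\theta_0E}e_2$ has the form
\begin{equation}\label{adm}
\Psi=\eta\,e^{\theta E}e_2,\qquad \eta>0,\qquad \theta(y+L)=\theta(y),\qquad \eta(y+L)=e^{-\mu\ell/2}\eta(y),
\end{equation}
with $\theta(0)=\theta_0$. For $\eps=-1$ this means a Floquet solution with multiplier $e^{-\mu\ell/2}$ that stays in the cone $|\Psi_1|<\Psi_2$. Every triple given by \eqref{theta}--\eqref{Q} is admissible, because $Y=\exp(-\int_0^yg)\,e_2$ is a solution at $\lambda=0$.

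Conversely, take an admissible triple. The functions $\eta,\theta\in H^{r+1}_{\rm loc}$ depend continuously on it. Define
\begin{equation}\label{inv}
g=-\frac{\eta_y}{\eta},\qquad P=2\eps(z_0-\theta_y),\qquad
\rho(y)=\frac{e^{\mu\ell/2}}{N\,\eta(y)^2}\int_y^{y+L}\eta(y')^2\,dy' .
\end{equation}
With $U=e^{\theta E}$, the traceless matrix $(z_0-\theta_y)E+U^{-1}QU$ sends $e_2$ to $-ge_2$. It is therefore lower triangular with diagonal $\pm g$. Its $E$ component is $\eps P/2$, so its lower left entry is $-P$. This recovers \eqref{Q} and the first two relations of \eqref{theta}.

The function $\rho$ in \eqref{inv} is positive and periodic, and $(\eta^2\rho)_y=-\mu\eta^2$. This is the equation $\rho_y=2g\rho-\mu$. For $\mu>0$ it has only one periodic solution, and dividing it by $\rho$ and integrating gives $\int_0^Ldy/\rho=\ell$. For $\mu=0$ its solutions are the multiples of $\eta^{-2}$, and \eqref{inv} is the only one with $\int_0^Ldy/\rho=\ell$. Hence \eqref{inv} is the inverse map.

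For $\eps=1$, admissibility is a spectral condition. It clearly implies
\begin{equation}\label{image}
z_0\in\Gamma_0,\qquad \Delta(z_0)=2\cosh(\mu\ell/2).
\end{equation}
Conversely, if \eqref{image} holds, there is a real Floquet solution with multiplier $e^{-\mu\ell/2}$. Its angle gains a fixed multiple of $2\pi$ over each period. The angles of two independent solutions never agree modulo $\pi$, so their difference is bounded. Since $z_0\in\Gamma_0$, the multiple is zero. The Floquet solution is unique up to a factor unless $\cM(0,z_0)=I$, which by \eqref{M0} means $\mu=\kappa=0$. Finally, replacing $\theta_0$ by $\theta_0+\pi$ does not change $(P,\rho)$. We have proved:

\begin{theorem}\label{t1}
Let $\eps=\pm1$, $\mu\ge0$, $s>3/2$ and $L>0$. The map $(m,\rho,\theta_0)\mapsto(Q,z_0,\theta_0)$ is a homeomorphism from $\{(m,\rho)\in\cP^s:\int\rho\,dx=L\}\times\R$ onto the admissible triples with $Q\in H^{s-2}(\R/L\Z)$. Its inverse is \eqref{inv}. It carries solutions of \eqref{sys}, seen from the moving point $X(0,t)$, to solutions of the negative flow \eqref{flow}.

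For $\eps=1$, a pair $(Q,z_0)$ occurs if and only if \eqref{image} holds. It then determines $(m,\rho)$ uniquely, except when $\mu=\kappa=0$, where every $\theta_0$ is admissible.
\end{theorem}

For $\eps=1$ and $s\ge2$, the extensions found in \cite{AGZ} thus correspond to positions of the pole. It lies inside an open central gap for $\mu>0$, at an edge of an open central gap for $\mu=0$ and $\kappa\ne0$, and at a closed central gap for $\mu=\kappa=0$. Related reductions of energy dependent Schr\"odinger operators to Dirac operators, on the line and on an interval, appear in \cite{JM,HP}.

\section{\sf Solutions for large times}\label{s:time}

In this section $\eps=1$, except in the closing remark.

\subsection{Uniform bounds}

Consider a solution on its maximal interval of existence. We first show that $Q(t)$ stays in a compact subset of $H^r$. For $r\ge0$ this is \eqref{isocpt}. For $-1/2<r<0$ we adapt the method of Killip, Vi\c{s}an and Zhang \cite{KVZ} and of Koch and Tataru \cite{KT}.

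Let $\hat q(\xi)$, $\xi\in(2\pi/L)\Z$, be the orthonormal Fourier coefficients of $q$. For $\tau\ge1/L$ set
\[
\|q\|_{r,\tau}^2=\sum_\xi(\tau^2+\xi^2)^r|\hat q(\xi)|^2,\qquad
\delta(\tau)=\tau^{-r-1/2}\|q\|_{r,\tau}.
\]
Both quantities decrease to zero as $\tau\to\infty$. The product estimate in $H^r\times H^{r+1}$ is uniform over circles of length at least one. Rescaling $y$ by $\tau$ gives
\[
\|fh\|_{r,\tau}\le C\tau^{-r-1/2}\|f\|_{r,\tau}\|h\|_{r+1,\tau}.
\]
At $z=i\tau/2$, the Riccati equation of \eqref{zs} for a periodic ratio $n=f_2/f_1$ is
\[
n=(\tau+\partial_y)^{-1}(\bar q-qn^2).
\]
The operator $(\tau+\partial_y)^{-1}$ is an isometry from $\|\cdot\|_{r,\tau}$ to $\|\cdot\|_{r+1,\tau}$. For small $\delta(\tau)$, the right side is therefore a contraction of the ball $\|n\|_{r+1,\tau}\le2\|q\|_{r,\tau}$. Its fixed point satisfies
\[
\|n-(\tau+\partial_y)^{-1}\bar q\|_{r+1,\tau}\le C\delta(\tau)^2\|q\|_{r,\tau}.
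\]
Since $|\int qh\,dy|\le\tau^{-2r-1}\|q\|_{r,\tau}\|h\|_{r+1,\tau}$, we obtain
\begin{equation}\label{k}
k(\tau):={\rm Re}\int_0^Lqn\,dy=\sum_\xi\frac{\tau|\hat q(\xi)|^2}{\tau^2+\xi^2}+O(\delta(\tau)^4),
\qquad |k(\tau)|\le2\delta(\tau)^2 .
\end{equation}
The number $\exp(\tau L/2+k(\tau))>1$ is the modulus of the larger Floquet multiplier at $i\tau/2$. It is determined by $\Delta(i\tau/2)$, so $k(\tau)$ is conserved as long as $\delta(\tau)$ stays small.

Multiply \eqref{k} by $\tau^{2r}$ and integrate over $\tau\ge\Lambda$, where $\Lambda\ge1/L$. The main term is comparable to $\|q\|^2_{r,\Lambda}$, because $\int_\Lambda^\infty\tau^{2r+1}(\tau^2+\xi^2)^{-1}d\tau$ is comparable to $(\Lambda^2+\xi^2)^r$. The error is at most
\[
C\|q\|^4_{r,\Lambda}\int_\Lambda^\infty\tau^{-2r-2}d\tau=C'\delta(\Lambda)^2\|q\|^2_{r,\Lambda}.
\]
So $\|q\|^2_{r,\Lambda}$ is comparable to a conserved quantity as long as $\delta(\Lambda)$ is below a constant depending only on $r$. By continuity in time, for all sufficiently large $\Lambda$,
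\[
\sup_t\|q(t)\|_{r,\Lambda}\le C\|q(0)\|_{r,\Lambda},
\]
with $C$ independent of $\Lambda$. The right side tends to zero as $\Lambda\to\infty$. Hence $q(t)$ is bounded in $H^r$, and its tails $\sum_{|\xi|>\Lambda}|\xi|^{2r}|\hat q|^2$ are uniformly small. This gives relative compactness.

Admissibility consists of the two closed conditions $\theta(L)=\theta(0)$ and $\eta(L)=e^{-\mu\ell/2}$, and $\theta_0$ matters only modulo $\pi$. So the solution stays in a compact set of admissible triples. By Theorem~\ref{t1}, $(P,\rho)$ stays in a compact subset of $\{\rho>0\}$, and the solution is global. The translations by $X(0,t)$ lie in a compact group acting continuously on $\cP^s$. This proves:

\begin{theorem}\label{t2}
Let $\eps=1$, $\mu\ge0$ and $s>3/2$. Every solution of \eqref{sys} with data in $\cP^s$ is global, and its orbit has compact closure in $\cP^s$. In particular,
\[
\sup_{t\in\R}\Big(\|u(t)\|_{H^s}+\|\rho(t)\|_{H^{s-1}}+\|1/\rho(t)\|_{L^\infty}\Big)<\infty .
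\]
\end{theorem}

\subsection{Almost periodicity}

Let $s\ge2$, and leave aside the case $\mu=\kappa=0$ for the moment. Condition \eqref{image} holds on all of $\Iso(Q)$. By (A), the matrix $\cM(0,z_0)-e^{-\mu\ell/2}I$ has rank one there, so its kernel varies continuously. Thus $\theta_0$ modulo $\pi$, and with it $(P,\rho)$, is a continuous function on this torus. By \eqref{rot}, the solution seen from $X(0,t)$ is almost periodic.

This does not yet give almost periodicity in the variable $x$. The shift $X(0,t)$ is the integral of an almost periodic function, and such an integral need not be a linear function plus an almost periodic one. We will show that
\begin{equation}\label{drift}
X(0,t)=ct+F(Q(t))-F(Q(0)),\qquad F\text{ continuous on }\Iso(Q).
\end{equation}

\subsubsection{The Camassa--Holm case, $\mu>0$}

We express $X(0,t)$ through an abelian integral of the third kind. This is familiar for finite-gap solutions of the scalar equation \cite{AF}. Here the genus is infinite in general, and we use infinite products in the manner of \cite{MT}.

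Write $\tD(\lambda)=\Delta(\lambda+z_0)$, $G_j=\Gamma_j-z_0=[a_j,b_j]$ and $\gamma_j=b_j-a_j$. Then $a_0<0<b_0$ and $\sum\gamma_j^2<\infty$. The matrix $M$ and the fields are evaluated at $y=0$, and a prime denotes $\partial_\lambda$. Since $M$ is the monodromy matrix of the potential $U(0)^{-1}QU(0)$, statement (A) applies to it. Let $\nu_j\in G_j$ be the zeros of $M_{12}$. By \eqref{M0}, $\nu_0=0$. Put $w_j=(M_{11}-M_{22})(\nu_j)$. The identity
\begin{equation}\label{det}
\tD^2-4=(M_{11}-M_{22})^2+4M_{12}M_{21}
\end{equation}
shows that, for an open gap, $(\nu_j,w_j)$ lies on the smooth circle
\[
C_j=\{(\nu,w):\ \nu\in G_j,\ w^2=\tD(\nu)^2-4\}.
\]
On $C_j$ the form $d\nu/w=dw/(\tD\tD')$ is smooth. From $\dot M=[D,M]$ and $D_{12}=-\rho/2$ we get $\dot M_{12}=\rho w_j/2$ at $\lambda=\nu_j$, $j\neq0$. This gives the Dubrovin equation
\begin{equation}\label{dub}
\frac{\dot\nu_j}{w_j}=-\frac{\rho}{2M_{12}'(\nu_j)} .
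\end{equation}
It also holds where $w_j=0$, with the left side read as $\dot w_j/(\tD\tD')$. Indeed, there $\dot\nu_j=0$ and $\dot w_j=-\rho M_{21}$, while \eqref{det} gives $\tD\tD'=2M_{12}'M_{21}$.

For $\beta\in\prod_{j\ne0}G_j$ define
\[
\Pi_\beta(\lambda)=\lim_{J\to\infty}\prod_{0<|j|\le J}(1-\lambda/\beta_j).
\]
The factors with indices $\pm j$ multiply to $1+O(j^{-2})$. So the product converges uniformly in $\beta$ and locally uniformly in $\lambda$. For two such sequences, the ratio of the $j$-th factors is at most
\[
(1+C\gamma_j/|j|)\,\big(1+\gamma_j/{\rm dist}(\lambda,G_j)\big)
\]
in modulus. By the Cauchy--Schwarz inequality, the ratio of any two products is therefore uniformly bounded in two situations:
\begin{itemize}
\item[(i)] on the circles $|\lambda+z_0|=\pi(J+\frac12)/L$, for large $J$;
\item[(ii)] on each $G_j$, once the $j$-th factors are omitted.
\end{itemize}

We choose $\beta$ so that the form $\Pi_\beta(\nu)\,d\nu/(\nu w)$ has zero period on every $C_j$, $j\ne0$. This asks that $\beta_j$ be the mean of $\nu$ over $G_j$ with respect to the positive integrable weight
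\[
\left|\frac{\Pi_\beta(\nu)}{\nu\,(1-\nu/\beta_j)}\right|\big(\tD(\nu)^2-4\big)^{-1/2}.
\]
These means depend continuously on $\beta$ in the compact convex set $\prod_{j\neq0} G_j$. The Schauder--Tychonoff theorem gives a fixed point $\beta$, which we choose once for the whole torus.

Let $\Omega_j$ be the primitive of the form on $C_j$ that vanishes at $(a_j,0)$, and let $\Omega_j=0$ for closed gaps. By (A),
\[
\tD^2-4=\mu^2N^2(1-\lambda/a_0)(1-\lambda/b_0)\,\Pi_a\Pi_b .
\]
Together with (ii), this gives on $C_j$
\[
\left|\frac{\Pi_\beta(\nu)}{\nu w}\right|\le\frac{C\gamma_j}{j^2\sqrt{(\nu-a_j)(b_j-\nu)}},
\qquad\text{hence}\qquad |\Omega_j|\le\frac{C'\gamma_j}{j^2}.
\]
Thus the series $F=-N\sum_{j\ne0}\Omega_j(\nu_j,w_j)$ converges uniformly and is continuous on $\Iso(Q)$.

It remains to relate $F$ to the velocity. Let $x=X(0,t)$. Let $S(x,\lambda)$ be the value at $x+\ell$ of the solution of \eqref{schr} with $\psi(x)=0$, $\psi_x(x)=1$. The definition of $Y$ gives $M_{12}=\lambda\rho S$. Since $S(x,0)=N$, (A) gives $S=N\Pi_\nu$. First order perturbation theory yields
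\[
S'(x,0)=-\int_0^\ell p(\xi)\,m(x+\xi)\,d\xi,\qquad
p(\xi)=\frac4{\mu^2}\sinh\frac{\mu\xi}2\,\sinh\frac{\mu(\ell-\xi)}2 .
\]
Here $\mu^2p-p_{\xi\xi}=2\cosh(\mu\ell/2)$, the function $p$ vanishes at both ends, and $p_\xi(0)=-p_\xi(\ell)=N$. Two integrations by parts give
\[
S'(x,0)=2Nu(x)-2\cosh(\mu\ell/2)\int_0^\ell u\,dx .
\]

Now integrate $\Pi_\beta/(\lambda^2S)$ over the circles in (i). The integral is $O(1/J)$, uniformly in $t$. By \eqref{dub}, the residue at $\nu_j$ is $-2\dot\Omega_j$; for a closed gap both vanish, since $\beta_j=\nu_j$. The residue at $0$ is $2(c-u)/N$, where
\begin{equation}\label{c}
c=\frac12\Pi_\beta'(0)+\frac{\cosh(\mu\ell/2)}{N}\int_0^\ell u\,dx .
\end{equation}
This is constant in time, because $\mu^2\int u\,dx=\int m\,dx$ is conserved. Hence
\[
\dot X(0,t)=u=c-N\sum_{0<|j|\le J}\dot\Omega_j+O(1/J).
\]
Integrating in $t$ and letting $J\to\infty$ proves \eqref{drift}.

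\subsubsection{The Dym type case, $\mu=0$}

Our normalization says that $\int_0^Lu\,dy=0$, so $\int_0^LX\,dy$ is constant. Therefore
\[
X(0,t)={\rm const}-\frac1L\int_0^L\frac{L-y}{\rho(y,t)}\,dy .
\]
For $\kappa\ne0$ this is \eqref{drift} with $c=0$.

For $\kappa=0$ we have $\cM(\cdot,z_0)=I$, so $Q$ does not move. All the dynamics is in the equation $\dot\theta_0=\rho|_{y=0}/2$. By \eqref{inv}, its right side is a smooth, positive, $\pi$-periodic function of $\theta_0$. The solution is therefore periodic in time, in agreement with \cite{Wunsch,Lenells}.

\medskip
Absorbing the translation by $F$ into the function on the torus, we arrive at:

\begin{theorem}\label{t3}
Let $\eps=1$, $\mu\ge0$ and $s\ge2$. For every solution of \eqref{sys} in $\cP^s$ there are $c\in\R$, $\omega\in\R^\Z$ and a continuous map $\mathcal W:(\R/2\pi\Z)^\Z\to\cP^s$ such that
\[
(m,\rho)(x,t)=\mathcal W(\omega t)(x-ct).
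\]
In particular, $t\mapsto(u,\rho)$ is almost periodic in $H^s\times H^{s-1}$ in the sense of Bohr. Unless $\mu=\kappa=0$, the frequencies are those of \eqref{rot}. The speed $c$ is given by \eqref{c} for $\mu>0$, and is zero for $\mu=0$.
\end{theorem}

We have not proved almost periodicity for $3/2<s<2$, where (B) is not available.

\medskip\noindent
{\bf Remark.} Neither $\rho>0$ nor $\eps=1$ can be dropped from Theorems~\ref{t2} and \ref{t3}. If $\rho$ has a zero, waves can break \cite{CI}. If $\eps=-1$ and $\mu=\kappa=0$, then $h=v+\rho$ satisfies $\dot h=-h^2/2+C$ with the conserved constant $C=\frac1{2\ell}\int(\rho^2-v^2)\,dx$. Every solution with $C<0$ then blows up (compare \cite{Wunsch}).

\section{\sf Bihamiltonian structure and invariant tori}\label{s:biham}

\subsection{Hamiltonians of negative and positive order}

We first recall the standard way in which the discriminant generates the Hamiltonians. In the variables $m$ and $e=\eps\rho^2$, the two Poisson operators of \cite{AGZ} are, up to a common factor,
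\[
J_1=\begin{bmatrix}0&\partial^3-\mu^2\partial\\ \partial^3-\mu^2\partial&2(m\partial+\partial m)\end{bmatrix},\qquad
J_2=\begin{bmatrix}\partial^3-\mu^2\partial&0\\0&-2(e\partial+\partial e)\end{bmatrix}.
\]
The function $\tD(\lambda)=\Delta(\lambda+z_0)=\sum_kh_k\lambda^k$ is the discriminant of \eqref{schr}. Its gradient is $-\lambda(S,\lambda S)^T$, and $S_{xxx}=4VS_x+2V_xS$. This equation reads $(J_1-\lambda J_2)\nabla\tD=0$, or
\[
J_1\nabla h_{k+1}=J_2\nabla h_k .
\]
Here $h_1=-N\int m\,dx$ is a Casimir of both brackets, so $h_2$ is a Casimir of the first. The $h_k$ form the Lenard chain of negative order, normalized by its generating function.

The first members of the positive chain of \cite{Falqui,AGZ} have a direct meaning in Theorem~\ref{t1}. The Casimir $\int\rho\,dx=L$ is the AKNS period, and $\int(m/\rho)\,dx=2\eps Lz_0$ locates the pole. For $\eps=1$ and $s\ge2$, we have $|q|^2=g^2+P^2/4$, so the next one is the sum of the actions:
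\[
\frac14\int\Big[\frac{\rho_x^2+m^2}{\rho^3}+\frac{\mu^2}{\rho}\Big]dx=\int_0^L|q|^2dy=\sum_j|\zeta_j|^2 .
\]

\subsection{Level sets}

Let $\eps=1$ and $s\ge2$, and fix the values of all $h_k$. This fixes the entire function $\tD$, and with it the intervals $G_j=\Gamma_j-z_0$. Their numbering is fixed by $0\in G_0$. The asymptotics $a_j=\pi j/L-z_0+o(1)$ then determine $L$ and $z_0$, and hence $\Delta$. By Theorem~\ref{t1} and \eqref{isocpt}, the level set is homeomorphic to the compact set of those $Q'\in\Iso(Q)$ for which $(Q',z_0,0)$ is admissible.

If $\Gamma_0$ is a point, this is all of $\Iso(Q)$, and $\zeta_0=0$. If $\Gamma_0$ is open, consider conjugation by $e^{aE}$ with $a\in\R/\pi\Z$. It multiplies $q$ by $e^{-2ia}$ and shifts the admissible $\theta_0$ by $a$. The level set therefore meets each orbit of this action exactly once. The action is generated by $\int|q|^2dy=\sum|\zeta_j|^2$, so it rotates all $\zeta_j$ by a common angle. Since $\zeta_0\ne0$, taking the quotient removes exactly the circle of $\zeta_0$. In both cases we obtain:

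\begin{theorem}\label{t4}
Let $\eps=1$, $\mu\ge0$ and $s\ge2$. Every nonempty common level set of the Hamiltonians $h_k$ in $\cP^s$ is a compact torus. It is homeomorphic to a product of circles, one for each open gap $\Gamma_j$ with $j\ne0$.
\end{theorem}

This extends the finite-gap description of \cite{EGHKT}, in the periodic setting, to all data in $\cP^s$. For smooth data, the positive order AKNS Hamiltonians are determined by $\Delta$ \cite{GK}, so they are constant on these tori. The negative chain alone is thus a complete set of integrals, and it determines the positive one.

\end{document}
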